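# The Exactness Level of Swap Hierarchies for Quantum Max Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** The swap hierarchy of Bene Watts, Chowdhury, Epperly, Helton and Klep solves Quantum Max Cut on $n$ vertices at level $\lceil n/2\rceil$. Their hierarchy can also be run separately in each irreducible representation (irrep) of the symmetric group. We prove that this version is exact at level $\lceil 2n/5\rceil$. For general objectives the bound is optimal up to an additive constant, for infinitely many $n$.

We also construct positively weighted graphs on which both versions fail below level $(3/8-o(1))n$. In the singlet irrep, level $\lceil 3n/8\rceil$ always suffices, so the worst-case level there is determined asymptotically.

## 1 Intro

Let $s_{ij}$ exchange qubits $i$ and $j$. For a weighted graph $G$, Quantum Max Cut (QMC) asks for the largest eigenvalue of
$$H_G=\sum_{i<j}2w_{ij}(1-s_{ij}).$$
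The swaps preserve total spin. Hence $H_G$ acts separately on the irreps $V_k$ of shape $[n-k,k]$, for $0\le k\le n/2$.

**Swap relaxations.** Level $d$ of the swap hierarchy [1] bounds $\lambda_{\max}(h)$ from above using squares of polynomials of degree at most $d$ in the swaps. We denote this bound by $\nu_d(h)$. It is exact for $d\ge\lceil n/2\rceil$ [1, §4.3]. The relaxation inside $V_k$ [1, §5.5] gives a bound $\nu_d^k(h)$, and
$$\lambda_{\max}(h)\le\max_k\nu_d^k(h)\le\nu_d(h).$$
We call the middle quantity the *irrep hierarchy*. The guarantee it inherits from [1] is also $\lceil n/2\rceil$.

**Earlier work.** For classical Max Cut, level $\lceil n/2\rceil$ is sufficient [2] and in general necessary [3]. Takahashi et al. [4] independently introduced a swap hierarchy, proved finite convergence, and showed that its first level fails on odd cliques. Klep, Štekelj and Volčič [5] extended the swap and irrep hierarchies to qudits, with exactness at level $n-1$.

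For Pauli hierarchies, convergence rates appear in [6, 7], and degree lower bounds for XOR Hamiltonians in [8]. We know of no published exactness bound $cn$ with $c<1/2$ for either swap hierarchy.

### 1.1 Results

**Theorem 1.1.** *Products of at most*
$$\ell(n,k)=\min\Big\{k+1,\ \Big\lceil \tfrac12\big(n-\lfloor k/2\rfloor\big)\Big\rceil\Big\}$$
*swaps span $\operatorname{End}(V_k)$. Consequently, for every Hermitian $h$ in the swap algebra, and in particular for every $H_G$,*
$$\max_k\nu^k_d(h)=\lambda_{\max}(h)\qquad\text{whenever } d\ge\lceil 2n/5\rceil .$$
*In the singlet irrep $V_{n/2}$, level $\lceil3n/8\rceil$ is exact. For infinitely many $n$, there is an $h$ on which the irrep hierarchy fails at level $\lceil2n/5\rceil-7$.*

**Theorem 1.2.** *For every $\varepsilon>0$ and every sufficiently large even $N$, there is a positively weighted graph $G$ on $N$ vertices such that $\lambda_{\max}(H_G)$ is attained in the singlet irrep and*
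$$\nu_d(H_G)\ge\nu_d^{N/2}(H_G)>\lambda_{\max}(H_G)\qquad\text{for all } d\le(3/8-\varepsilon)N.$$

Level 2 was observed in [1] to be numerically exact on unweighted graphs with at most eight vertices. Those data are compatible with exactness at level $n/4$. Theorem 1.2 excludes such a bound for weighted graphs.

Two questions remain open. For graph Hamiltonians and the maximum over all irreps, our results place the optimal constant in $[3/8,2/5]$. For the unsplit bound $\nu_d$, we improve only the lower bound.

### 1.2 Overview of Techniques

For the upper bound, we associate a harmonic polynomial in three variables to the part of an operator with lowest Pauli weight. If that weight were too large, the polynomial would have a nonnegative factor, which is impossible.

For the lower bound, we build pairwise touching trees of permutations such that no low-degree certificate can involve more than half of them at once. The idea is suggested by the chordal covers of [2] and by brambles [9]. We encode the trees with a clock, as in Kitaev's construction [10], and reduce to a graph using only $O(n^{2/3})$ further qubits.

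The reduction uses second-order perturbation gadgets [11], including singlet mediators [12] and the four-qubit encoding [13]. We prove the version we need, which keeps track of degrees.

### 1.3 Reader's Guide

Section 2 fixes the relaxations. Section 3 proves Theorem 1.1. Sections 4 and 5 prove Theorem 1.2 and do not depend on Section 3.

## 2 The Swap Algebra and Its Relaxations

In this section we relate swap degree to Pauli weight and recall the hierarchies.

The swap algebra $\mathcal A$ consists of the $SU(2)$-invariant operators on
$$(\mathbb C^2)^{\otimes n}=\bigoplus_k V_k\otimes\mathbb C^{\,n-2k+1}.$$
Write $\rho_k$ for its action on $V_k$, and $\mathcal A_d$ for the span of products of at most $d$ swaps. Let $\sigma_i=(\sigma_i^1,\sigma_i^2,\sigma_i^3)$ be the Pauli vector of qubit $i$, so that $\sigma_i\cdot\sigma_j=2s_{ij}-1$. The *weight* of a Pauli string is its number of non-identity factors.

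We use the first fundamental theorem for $SO(m)$ [14]. It says that invariant tensors are spanned by products of inner products with at most one determinant.

**Lemma 2.1.** *$\mathcal A_d$ is the space of invariant operators all of whose Pauli components have weight at most $2d$. Every real symmetric invariant operator is a real combination of products of disjoint swaps within its support.*

*Proof.* A product of $d$ swaps has weight at most $2d$. Conversely, the component of an invariant operator with support exactly $U$ is an $SO(3)$-invariant multilinear expression in $(\sigma_i)_{i\in U}$. It is therefore a combination of products of disjoint dot products and at most one triple product.

A triple product is a multiple of $[s_{ij},s_{jk}]$, so the degree is at most $\lceil |U|/2\rceil$. Terms containing a triple product are antisymmetric matrices, and all other terms are symmetric. ∎

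For Hermitian $h\in\mathcal A$, define
$$\nu_d^k(h)=\inf\Big\{\nu:\ \rho_k(\nu-h)=\sum_i\rho_k(q_i)^*\rho_k(q_i),\ q_i\in\mathcal A_d\Big\}.$$
Omitting $\rho_k$ defines $\nu_d(h)$. These cones of sums of squares are closed, since they are generated by compact sets of trace-one operators.

The clique Hamiltonian $H_{K_n}$ acts on $V_k$ as the scalar $2k(n+1-k)$ [1, §2.5]. This gives a way to remove auxiliary qubits.

**Lemma 2.2.** *(a) Let $q$ be a linear map into $V_k$, with $k\ge1$, and let $P$ be the singlet projector on the last two qubits. Then $q^*q$ is a positive combination of operators $(P\pi q)^*(P\pi q)$, where each $\pi$ is a product of at most two swaps.*

*(b) If $q\in\mathcal A_d$ and $\omega,\omega'$ are singlet states of the last $a$ qubits, then $(1\otimes\omega)^*q(1\otimes\omega')$ lies in $\mathcal A_d$ on the remaining qubits.*

*Proof.* The singlet projectors of all pairs sum to $H_{K_n}/4$, a positive scalar on $V_k$. Each of them has the form $\pi^*P\pi$. This proves (a). In (b), the operator is invariant and has weight at most $2d$, so Lemma 2.1 applies. ∎

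**Remark 2.3.** The irrep relaxations can be written down in time $n^{O(d)}$, without the Gröbner basis required as input in [1]. Indeed, $x\in\mathcal A_{2d}$ satisfies $\rho_k(x)=0$ exactly when $\operatorname{tr}\rho_k(\pi^{-1}x)=0$ for all products $\pi$ of at most $2d$ swaps. The character of a permutation with cycle lengths $c_i$ is the coefficient of $t^k$ in $(1-t)\prod_i(1+t^{c_i})$.

**Remark 2.4.** For general objectives, splitting into irreps is necessary to get below $\lfloor n/2\rfloor$. Let $\Pi$ project onto the symmetric subspace. An exact unsplit certificate for $-\Pi$ consists of multiples of $\Pi$, and $\Pi$ has a component of weight $2\lfloor n/2\rfloor$.

## 3 Short Products of Swaps Span Each Irrep

In this section we prove the two bounds defining $\ell(n,k)$, and then show that $2/5$ is optimal. Put $l=n-2k$.

### 3.1 Operators as multilinear forms

Identify $M_2(\mathbb C)$ with $\mathbb C^4$ through the basis $e_0=I$, $e_a=i\sigma^a$. The determinant becomes the standard quadratic form. The maps $X\mapsto gXg'^{-1}$, for $g,g'\in SL_2$, give all of $SO(4)$. Conjugations give the subgroup $SO(3)$ fixing $e_0$.

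As an $SO(4)$-module, $\operatorname{End}(\mathbb C^{l+1})$ is the space $\mathcal H_l$ of traceless symmetric tensors of rank $l$. Equivalently, it is the space of harmonic polynomials of degree $l$.

Associate to an operator $Y$ the form
$$f_Y(X_1,\dots,X_n)=\operatorname{tr}\big(Y\,X_1\otimes\cdots\otimes X_n\big).$$
Then $Y$ belongs to the *$k$th block* $\operatorname{End}(V_k)\otimes I$ exactly when $f_Y$ is $SO(3)$-invariant and has $SO(4)$-type $\mathcal H_l$. The weight-$w$ component of $Y$ corresponds to the part of $f_Y$ of degree $n-w$ in the zeroth coordinates.

By Lemma 2.1 and orthogonality, $\rho_k(\mathcal A_d)=\operatorname{End}(V_k)$ if and only if every nonzero element of the $k$th block has a nonzero component of weight at most $2d$.

### 3.2 Two degree bounds

**Lemma 3.1.** $\rho_k(\mathcal A_{k+1})=\operatorname{End}(V_k)$.

*Proof.* For $l=0$ this follows from Lemma 2.1, so assume $l\ge1$. Sending $Y_0$ to the map $Z\mapsto Y_0\otimes Z$ identifies $\operatorname{End}(V_k)$ with
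$$\operatorname{Hom}_{SO(4)}\big(\mathcal H_l,(\mathbb C^4)^{\otimes n}\big).$$
By the first fundamental theorem, this space is spanned by contractions using inner products and at most one determinant. A contraction vanishes if it pairs two indices of $\mathcal H_l$, or puts two of them into the determinant.

In any other contraction, $l-1$ indices are sent directly to a set $T$ of tensor factors. The remaining index is mapped equivariantly to the $2k+1$ factors outside $T$. Thus the corresponding $Y_0$ satisfies $Y_0=EY_0E$, where $E$ projects onto total spin $1/2$ on the complement of $T$.

Spin $l/2$ occurs exactly once in $\mathbb C^2\otimes(\mathbb C^2)^{\otimes(l-1)}$. Hence $EV_k$ is irreducible under the permutations of the complement of $T$. It follows that $Y_0$ is represented by an invariant operator on those $2k+1$ qubits. Now apply Lemma 2.1. ∎

The next proof uses an observation of Brelot and Choquet [15]. A nonzero homogeneous harmonic polynomial $p$ has no nonconstant, nonnegative homogeneous factor $Q$. Indeed, if $p=Qg$, then orthogonality to lower degrees on the sphere gives $0=\int p\bar g=\int Q|g|^2$.

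**Lemma 3.2.** *Every nonzero element of the $k$th block has a nonzero component of weight at most $n-\lfloor k/2\rfloor$.*

*Proof.* Choose an element whose lowest weight $w$ is as large as possible. All the conditions on its form are expressed through the action of $GL_4$. By Schur–Weyl duality we may therefore replace the form by a nonzero element $f$ of an irreducible $GL_4$-module $W_\lambda$, with $\lambda\vdash n$. Put
$$a=\lambda_1-\lambda_2,\qquad b=\lambda_2-\lambda_3,\qquad c=\lambda_3-\lambda_4 .$$
We use the standard model of $W_\lambda$ by polynomials in $X_1,\dots,X_4\in\mathbb C^4$. It is spanned by products of:

- $a$ coordinates of $X_1$;
- $b$ coordinates of $X_1\wedge X_2$;
- $c$ coordinates of $X_1\wedge X_2\wedge X_3$;
- $\lambda_4$ copies of the determinant.

Let $F$ be the part of $f$ of highest degree $z=n-w$ in the zeroth coordinates. It is $SO(3)$-invariant.

*A harmonic polynomial.* Left multiplication by $e_j$, for $j=1,2,3$, has infinitesimal generator $K_j$. This is the sum of
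$$D_j=\sum_iX_{i0}\,\partial/\partial X_{ij}$$
and terms that do not raise the degree in the zeroth coordinates.

Since $f$ has left spin $l/2$, it is an eigenvector of $\sum_jK_j^2$. It is also killed by $(\xi\cdot K)^{l+1}$ whenever $\xi\in\mathbb C^3$ is isotropic. Taking highest-degree parts gives
$$\sum_jD_j^2F=0,\qquad(\xi\cdot D)^{l+1}F=0.\tag{3.1}$$

For $\eta=\eta_1e_1+\eta_2e_2+\eta_3e_3$, set
$$p(\eta)=F(e_0+\eta,e_1,e_2,e_3).$$
A generic real quadruple can be brought to this form by triangular column operations and a rotation in $SO(3)$. These only rescale $F$, so $p\ne0$.

The polynomial $p$ is homogeneous of degree $r=\lambda_1-z$, and $D_j$ acts on it as $\partial/\partial\eta_j$. By (3.1), $p$ is harmonic. The powers $(\xi\cdot\nabla)^{l+1}$, together with multiples of the Laplacian, span all derivatives of order $l+1$. Hence
$$r\le l.\tag{3.2}$$

*A first factor.* At the chosen quadruple, $X_1\wedge X_2$ involves only $\eta_2,\eta_3$. The triple wedge involves only $\eta_3$, and the determinant equals $1$. Thus $p$ has degree at most $a$ in $\eta_1$, and at most $a+b$ in $(\eta_1,\eta_2)$. Since $\eta_3^2$ cannot divide $p$,
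$$r\le a+b+1.\tag{3.3}$$

*A second factor.* Let $v=e_2+ie_3$. Let $R_t$ be the complex rotation fixing $e_1$ with $R_tv=tv$. Invariance gives
$$p(\eta_1e_1+tv)=F(e_0+\eta_1e_1+v,\ e_1,\ R_t^{-1}e_2,\ R_t^{-1}e_3).$$
On the right only the triple wedge depends on $t$, and it is linear in $t,t^{-1}$. So no power of $t$ exceeds $c$. On the left, every power of $t$ is at least $r-a$.

If $r>a+c$, then $p$ therefore vanishes on the plane spanned by $e_1,v$. The same holds with $\bar v$ in place of $v$, so $\eta_2^2+\eta_3^2$ divides $p$. This is impossible, and
$$r\le a+c.\tag{3.4}$$

*Conclusion.* Adding twice (3.3) to (3.4) gives $3r\le3a+2b+c+2$. Since $4\lambda_1=n+3a+2b+c$, we obtain
$$4z=4\lambda_1-4r\ge n-r-2\ge n-l-2=2k-2.$$
Thus $z\ge\lfloor k/2\rfloor$. ∎

*Proof of the upper bounds in Theorem 1.1.* Lemmas 3.1 and 3.2 give the spanning statement. If $\rho_k(\mathcal A_d)=\operatorname{End}(V_k)$, every positive semidefinite operator on $V_k$ is a square at level $d$. So $\nu_d^k$ is exact.

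If $d<\ell(n,k)$, then $k\ge d$ and
$$n\ge2d+1+\lfloor d/2\rfloor>5d/2.$$
Hence $\ell(n,k)\le\lceil2n/5\rceil$. Finally, $\ell(n,n/2)\le\lceil3n/8\rceil$. ∎

In the singlet case, the closest earlier result is the multiplicity-free decomposition of $V_{n/2}\otimes V_{n/2}$; see [16]. The other irreps, where multiplicities occur, account for the constant $2/5$.

### 3.3 Optimality of the constant

**Lemma 3.3.** *Let $r$ be even, $n=5r$ and $k=2r$. The orthogonal complement $\mathcal Y$ of $\rho_k(\mathcal A_{2r-1})$ contains the Specht module of shape $(2r,2r,r)$. In particular, the spanning bound $2n/5$ is attained.*

*Proof.* Write
$$\operatorname{Re}(x+iy)^r=\sum_jc_jx^{r-2j}(x^2+y^2)^j.$$
With $B=X_1\wedge X_2$ and $C=B\wedge X_3$, define
$$\Phi(X;\xi)=\sum_jc_j\,(C\wedge\xi)^{r-2j}\,|B|^{r-2j}\,|C|^{2j}\,|B\wedge\xi|^{2j}.$$
This polynomial is $SO(4)$-invariant, and belongs to $W_{(2r,2r,r)}$ as a function of $X$. At $(X_1,X_2,X_3)=(e_0,e_1,e_2)$ it equals $\operatorname{Re}(\xi_3+i\xi_2)^r$. By Gram–Schmidt and invariance, it is harmonic in $\xi$ for every $X$.

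Thus $\Phi(\,\cdot\,;e_0)$ is nonzero, $SO(3)$-invariant and of type $\mathcal H_r$. Neither $C\wedge e_0$ nor $B\wedge e_0$ involves zeroth coordinates, so its degree in those coordinates is at most $r$. The corresponding operators have no component of weight below $4r$. ∎

*Proof of the last assertion of Theorem 1.1.* Keep the notation of Lemma 3.3, with $r$ large, and put $V=V_{2r}$. We first find $v_1,v_2$ with
$$\mathcal Yv_1+\mathcal Yv_2=V.\tag{3.5}$$

Let $\gamma=\dim\mathcal Y/\dim V$. By Schur's lemma, an orthonormal basis $(Y_i)$ of $\mathcal Y$ satisfies $\sum_iY_iY_i^*=\gamma I$. For a projector $P$ of rank $u$ and a standard complex Gaussian vector $v$, put
$$Z=\sum_iPY_ivv^*Y_i^*P.$$
Then $\mathbb E\operatorname{tr}Z=\gamma u$, and
$$\mathbb E\operatorname{tr}Z^2=\sum_{i,j}|\operatorname{tr}Y_i^*PY_j|^2+\gamma^2u\le\gamma u+\gamma^2u.$$
For the inequality, note that the matrix $(\operatorname{tr}Y_i^*PY_j)$ is a positive contraction of trace $\gamma u$.

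By Cauchy–Schwarz, some $v$ gives $\operatorname{rank}Z\ge\gamma u/(1+\gamma)$. Each new vector can therefore divide the remaining codimension by at least $1+\gamma$. The hook formula gives $\dim\mathcal Y\ge(3125/16)^r/r^{O(1)}$, while $\dim V\le32^r$. Since $(3125/16)^2>32^3$, we have $\gamma^2>\dim V$. This proves (3.5).

Add four qubits, with orthonormal singlet states $\omega_1,\omega_2$. Put $v=v_1\otimes\omega_1+v_2\otimes\omega_2$. Let $h$ equal $-vv^*$ on $V_{2r+2}$ and zero on the other irreps, so that $\lambda_{\max}(h)=0$.

An exact level-$d$ certificate contains some $xv^*\in\rho_{2r+2}(\mathcal A_d)$ with $x\ne0$. Apply Lemma 2.2(a) twice, and then Lemma 2.2(b). This gives $x'\ne0$ with
$$x'v_1^*,\ x'v_2^*\in\rho_{2r}(\mathcal A_{d+4}).$$
If $d\le2r-5$, then $x'$ is orthogonal to (3.5), a contradiction. On $5r+4$ qubits, $2r-5$ is the level claimed. ∎

## 4 A Hard Problem with a Clock

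In this section we prove the lower bound for an operator with an auxiliary register. Let $n$ be even, and write $\mathcal S_n=V_{n/2}$.

A *problem* is a real symmetric operator $R$ on $\mathbb C^r\otimes\mathcal S_n$. The first factor may be a tensor product of several *registers*. We call $R$ *$d$-exact* if
$$R-\lambda_{\min}(R)=\sum q^*q,$$
where each $q$ is a row of $r$ elements of $\mathcal A_d$. This cone of sums of squares is also closed.

Fix a small $\delta>0$, and choose
$$\kappa=16\delta^2,\qquad\theta^2=\kappa/72,\qquad s=\lceil6/\theta^2\rceil,\qquad m=\lceil144s/\kappa\rceil.$$
Implicit constants may depend on $\delta$.

### 4.1 Permutations that cannot all be seen at once

Choose independent uniform permutations $g_j$ and $h_{jk}=h_{kj}$ in $S_n$, for distinct $j,k\in[m]$. By a fixed rule, write each $h_{jk}g_j^{-1}$ as a product of two involutions, and list their disjoint transpositions.

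Applying these successively to $g_j$ gives a sequence from $g_j$ to $h_{jk}$. Pad it to $n$ steps by repeating its last member. We say its members have *colour $j$*. Each member is uniformly distributed, because $g_j$ is independent of $h_{jk}g_j^{-1}$.

Identify $\operatorname{End}(\mathcal S_n)$ with $\mathcal S_n\otimes\mathcal S_n$. On two copies of the qubits, put
$$M_\pi^{ab}=\frac1n\sum_i\sigma^a_{\pi(i)}\otimes\sigma_i^b,\qquad N_\pi=\sum_{a,b=1}^3(M_\pi^{ab})^2.$$
The operators $N_\pi$ are rotation invariant in each copy, so they preserve $\mathcal S_n\otimes\mathcal S_n$. Their norms are at most $9$. Their pairwise commutators have norm $O(1/n)$, since each summand of one $M$ overlaps at most two summands of another.

**Lemma 4.1.** *(a) If $d\le(3/8-\delta)n$, then $\rho_{n/2}(\mathcal A_d\pi)$ lies in the spectral subspace $N_\pi\ge\kappa$.*

*(b) For large $n$, the permutations can be chosen so that, whenever $\pi_j$ has colour $j$ for each $j$,*
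$$\sum_{j=1}^mN_{\pi_j}\preceq m\kappa/4\qquad\text{on }\mathcal S_n\otimes\mathcal S_n.$$

*Proof.* (a) By conjugating the second copy, we may take $\pi=1$. A Pauli string of weight at most $2d$ is symmetric in at least $n-2d$ factors of $(\mathbb C^4)^{\otimes n}$. It therefore has components only in $S_n$-types $\lambda$ with $\lambda_1\ge n/4+2\delta n$. Projection onto $\mathcal S_n\otimes\mathcal S_n$ preserves these types.

Put $\sigma^0=I$. The content formula for the sum of transpositions shows that, on type $\lambda$,
$$\sum_{a,b=0}^3\Big(\sum_i\sigma_i^a\otimes\sigma_i^b\Big)^2=4\sum_{j=1}^4\lambda_j^2+16n-8\sum_{j=1}^4(j-\tfrac12)\lambda_j\ge4\sum_j\lambda_j^2.$$
The $(0,0)$ term is $n^2$. The terms with exactly one zero index vanish on singlets. Hence
$$n^2N_1\ge4\sum_j(\lambda_j-n/4)^2\ge\kappa n^2.$$

(b) Let $u,u'\in\{\pm1\}^n$ have sum zero. Hoeffding's inequality for sampling without replacement [17] gives, for uniform $\pi$,
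$$\Pr\Big[\Big|\sum_iu_{\pi(i)}u'_i\Big|>\theta n\Big]\le2e^{-\theta^2n/4}.$$
Each $h_{jk}$ is used by only two colours. So among any $2s$ members of distinct colours, some $s$ are independent.

A union bound costs $4^nn^{O(1)}$, and $4e^{-s\theta^2/4}<1$. We may therefore assume that, for every $u,u'$, fewer than $2s$ colours contain a member violating the threshold.

For fixed $a,b$, diagonalize all the $\sigma_i^a$ in the first copy and all the $\sigma_i^b$ in the second. Singlets are supported on sign vectors of sum zero. On that subspace,
$$\sum_j(M^{ab}_{\pi_j})^2\preceq2s+m\theta^2.$$
Summing over $a,b$ gives $9(2s+m\theta^2)\le m\kappa/4$. ∎

### 4.2 The clock

Let $Q=\lceil n^{1/3}\rceil$. Divide the transpositions of each involution into complete groups of $Q^2$, followed by one group padded with identities. Call each group a *leg* $e$, and index its entries as $t_e(r,c)$, for $r,c\in[Q]$. There are $L=O(n^{1/3})$ legs, and only $O(1)$ are padded.

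The clock has basis states $v=(e,r,c,\beta)$, with $\beta\in\{0,1\}$, stored in four registers. Within a leg, join these states in lexicographic order to form a path. Label the edge from $(e,r,c,0)$ to $(e,r,c,1)$ by $t_e(r,c)$. All other edges have label $1$.

Concatenate the legs belonging to $(j,k)$ into a path with $O(n)$ vertices and last vertex $v_{jk}$. For each $j$, choose the first vertex $o_j$ of one of its $m-1$ paths. Join $o_j$ to the first vertices of the others. This produces a tree $T_j$.

Start with $\pi_{o_j}=g_j$, and multiply on the left by the edge labels. This assigns a permutation $\pi_v$ of colour $j$ to each $v\in T_j$, with $\pi_{v_{jk}}=\pi_{v_{kj}}$.

Define a real symmetric matrix $A$ by
$$x^{\mathsf T}Ax=Kn\sum_{uv\text{ a tree edge}}(x_u-x_v)^2+2\sum_jx_{o_j}^2+2\sum_{j<k}x_{v_{jk}}x_{v_{kj}}.$$
A sufficiently large constant $K$ makes $A\succeq0$ for every $n$. To see this, put $\Delta_{jk}=x_{v_{jk}}-x_{o_j}$. By Cauchy–Schwarz, the first sum is at least $\Omega(K)\sum\Delta_{jk}^2$. The other two sums equal
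$$\sum_jx_{o_j}^2+\Big(\sum_jx_{o_j}\Big)^2+2\sum_{j\ne k}x_{o_j}\Delta_{kj}+2\sum_{j<k}\Delta_{jk}\Delta_{kj},$$
which is at least $-O(1)\sum\Delta_{jk}^2$.

Finally, set
$$R=\sum_{u,v}A_{uv}\,|u\rangle\langle v|\otimes\pi_u\pi_v^{-1}.$$
This operator is unitarily equivalent to $A\otimes I$, so $R\succeq0$.

**Proposition 4.2.** *For large even $n$, the problem $R$ is not $d$-exact for any $d\le(3/8-2\delta)n$.*

*Proof.* We construct a functional that is negative on $R$ and nonnegative on all level-$d$ squares. This suffices, since $R\succeq0$.

For $u\in T_j$ and $v\in T_k$, put $\varphi_0(u,v)=\mathbf 1_{j=k}-2/m$. This kernel is positive semidefinite on any union of at most $m/2$ trees. Also
$$\langle A,\varphi_0\rangle=2(m-2)-2(m-1)=-2.$$

In each tree choose a maximal set of *centres* at mutual distances at least $\delta n/2$. There are $O(1)$ centres. Normalize the functions $\max\{0,\delta n-\operatorname{dist}(v,c)\}$ to obtain a partition of unity $\chi_c(v)$.

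Each $\chi_c$ is supported within distance $\delta n$ of $c$, and changes by $O(1/n)$ across an edge. Hence $\chi_c^{\mathsf T}A\chi_c=O(1)$. We can thus fix $\eta>0$, independently of $n$, such that
$$\varphi=\varphi_0+\eta\sum_c\chi_c\chi_c^{\mathsf T}\qquad\text{satisfies}\qquad\langle A,\varphi\rangle<0.$$

Let $\operatorname{tr}$ be the normalized trace on $\mathcal S_n$, and define
$$\mathcal L(|u\rangle\langle v|\otimes O)=\varphi(u,v)\operatorname{tr}(\pi_u^{-1}O\pi_v).$$
Then $\mathcal L(R)=\langle A,\varphi\rangle<0$.

For a row $q=(q_v)$ with entries in $\mathcal A_d$, put $z_c=\sum_v\chi_c(v)q_v\pi_v$. Since $\varphi_0$ depends only on the trees containing its arguments,
$$\mathcal L(q^*q)=\sum_{c,c'}\varphi_0(c,c')\langle z_c,z_{c'}\rangle+\eta\sum_c\|z_c\|^2.\tag{4.1}$$
Moreover, $z_c\in\mathcal A_{d+\lfloor\delta n\rfloor}\pi_c$.

Choose a continuous real function $f$ equal to $0$ below $\kappa/2$ and to $1$ above $\kappa$. Put $F_c=f(N_{\pi_c})$. Lemma 4.1(a) gives $F_cz_c=z_c$. By (4.1), it remains to show that the block matrix
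$$\big(\varphi_0(c,c')F_cF_{c'}\big)_{c,c'}\tag{4.2}$$
has least eigenvalue at least $-o(1)$.

Suppose not. Pass to a subsequence on which this eigenvalue stays below a negative constant and the number of centres in each tree is fixed. Consider the $C^*$-algebra of bounded sequences of operators modulo sequences tending to zero in norm. In this algebra the $N_{\pi_c}$ commute.

The inequalities of Lemma 4.1(b) hold at each point of their joint spectrum. At such a point, at most $m/2$ trees contain a centre with $F_c\ne0$. The matrix (4.2) is therefore positive semidefinite at every point, and hence positive in the quotient algebra. This contradicts the choice of subsequence. ∎

## 5 From the Clock to a Weighted Graph

In this section we replace $R$ by a combination of single swaps. Both the number of new qubits and the loss in level will be $O(n^{2/3})$.

### 5.1 Gadgets and degrees

**Lemma 5.1.** *Let $H_t=R_0+tV+t^2D$ be problems on $\mathbb C^{r'}\otimes\mathcal S_{n+a}$, with $a$ even and $D\succeq0$. Suppose that:*

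- *$\ker D$ is the range of $\iota=\iota_0\otimes I$, for a real isometry $\iota_0:\mathbb C^r\to\mathbb C^{r'}\otimes\mathcal S_a$;*
- *$\iota^*V\iota=0$;*
- *the entries of $D^+V$ lie in $\mathcal A_g$, where $D^+$ is the pseudoinverse.*

*If $H_t$ is $d$-exact for all large $t$, then $R'=\iota^*(R_0-VD^+V)\iota$ is $(d+g+a)$-exact.*

*Proof.* For bounded $\mu$ and large $t$, the block of $H_t-\mu$ on $(\ker D)^\perp$ is positive definite. Its Schur complement is $R'-\mu+O(1/t)$. Thus $\lambda_{\min}(H_t)\to\lambda_{\min}(R')$.

For $J_t=(1-t^{-1}D^+V)\iota$, expansion gives $J_t^*J_t\to I$ and $J_t^*H_tJ_t\to R'$. So $R'-\lambda_{\min}(R')$ is a limit of sums of squares of maps $qJ_t$, where $q$ has entries in $\mathcal A_d$.

Apply Lemma 2.2(a) to the $a/2$ auxiliary pairs in turn, and then Lemma 2.2(b). This expresses each square using rows of degree at most $d+g+a$ on the original qubits. Closedness of the cone completes the proof. ∎

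We say a term is *traded* for other terms if Lemma 5.1 allows any real multiple of it to be replaced by a real combination of them. All remaining terms, and any counterterms, are placed in $R_0$.

A *two-local* term is a real combination of $1$ and single swaps. A *linear form* is a vector $\Lambda=\sum_ic_i\sigma_i$ with real coefficients. Every $\Lambda\cdot\Lambda'$ is two-local. We use two mediators.

**Scalar mediator.** Add a register $\mathbb C^2$, with bit flip $X$. For a real operator $M$, write
$$\widehat M=|1\rangle\langle0|\otimes M+|0\rangle\langle1|\otimes M^*.$$
Taking $D=|1\rangle\langle1|$ and $V=\widehat M-c\widehat N$ produces $-(M-cN)^*(M-cN)$. Thus $M^*N+N^*M$ is traded for
$$M^*M,\quad N^*N,\quad\widehat M,\quad\widehat N,\quad D.\tag{5.1}$$

**Vector mediator.** Add two qubits, with Pauli vectors $\tau,\tau'$ and triplet projector $P$. For a Hermitian vector operator $\alpha$, take $V=(\tau-\tau')\cdot\alpha$. With $D=P$, this produces $-4\,\alpha\cdot\alpha$.

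If $O$ is a symmetric involution commuting with $\alpha$, then $D=P(1\pm O/2)$ instead produces
$$-\tfrac{16}3(1\mp O/2)\,\alpha\cdot\alpha.\tag{5.2}$$

### 5.2 The reduction

**Proposition 5.2.** *There is $a=O(n^{2/3})$ with the following property. If all two-local problems without registers on $n+a$ qubits are $d$-exact, then $R$ is $(d+O(n^{2/3}))$-exact.*

*Proof.* Call a term *small* if it is a combination of boundedly many products, each involving boundedly many register matrix units and swaps. For a complete leg, put
$$X_e=|e\rangle\langle e|\otimes X,\qquad S_e=\sum_{r,c}|r,c\rangle\langle r,c|\otimes t_e(r,c).$$
Here $X$ flips the bit $\beta$.

The operator $R$ is a combination of the terms $X_eS_e$ and $O(n^{2/3})$ small terms. Indeed, the identity-labelled edges inside legs can be treated for all legs simultaneously. The $O(1)$ padded legs and the $O(L)$ remaining edges are treated edge by edge.

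*Step 1: addressing a swap by its row and column.* Fix a complete leg, and let $t_e(r,c)$ exchange $i(r,c)$ and $j(r,c)$. Then $S_e=(1+\alpha\cdot\alpha')/2$, where
$$\alpha=\sum_{r,c}|r,c\rangle\langle r,c|\otimes\sigma_{i(r,c)},$$
and $\alpha'$ is defined using $j(r,c)$. We have $\alpha\cdot\alpha=\alpha'\cdot\alpha'=3$.

Apply the vector mediator to $X_e\alpha-t\alpha'$, for a suitable real $t$. This trades $X_eS_e$ for small terms and
$$X_e\,(\tau-\tau')\cdot\alpha,\qquad(\tau-\tau')\cdot\alpha'.$$
We treat the first of these. The second is identical with $X_e$ replaced by $1$.

Let $S$ swap the two mediator qubits, and put
$$\Lambda_r=\sum_c\sigma_{i(r,c)},\qquad\Lambda_c'=\sum_r\sigma_{i(r,c)},$$
$$B=\sum_r|r\rangle\langle r|\otimes\tau\cdot\Lambda_r,\qquad C=\sum_c|c\rangle\langle c|\otimes\tau'\cdot\Lambda'_c.$$
A row and a column share exactly one qubit. The three-qubit identity $S[\tau\cdot\sigma,\tau'\cdot\sigma]=2(\tau-\tau')\cdot\sigma$ and its adjoint therefore give
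$$4(\tau-\tau')\cdot\alpha=(SBC+CBS)-(SCB+BCS).$$
Apply (5.1) with $(M,N)=(BS,X_eC)$, and again with $(M,N)=(CS,X_eB)$.

For the row and column sums, $(\tau\cdot\Lambda)^2=\Lambda\cdot\Lambda-2\tau\cdot\Lambda$. Hence the new terms split into $O(Q)$ summands. Each is small, linear in one $\Lambda$, or a multiple of $\Lambda\cdot\Lambda$. In the last two cases, the coefficient is small and avoids the qubits of $\Lambda$.

Over all legs, this step creates $O(LQ)$ terms and adds $O(L)$ qubits and two-dimensional registers. It loses $O(L)$ levels.

*Step 2: encoding the registers.* A *cell* consists of four qubits. Its singlet space has dimension two, and real invariant operators realize all real $2\times2$ matrices on it. Let $P_u$ be the singlet projector on the first two qubits of cell $u$.

Encode a register of dimension $r$ in $r$ cells. Its basis state $u$ is the state in which every cell is a singlet, $P_u=1$, and the other projectors vanish. Use Lemma 5.1 with $V=0$ and
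$$D=\sum_{\text{cells}}\Big(\sum_{i\in\text{cell}}\sigma_i\Big)^2+\sum_{\text{registers}}\Big(\sum_uP_u-1\Big)^2.$$
This adds $O(L+Q)$ qubits and $O(L^2+Q^2)$ terms. Each register matrix unit is represented on at most two cells.

Now apply the second assertion of Lemma 2.1. For terms linear in $\Lambda$, apply it to one qubit of $\Lambda$ and sum the resulting identity over those qubits. We obtain $O(n^{2/3})$ terms of the forms
$$O\qquad\text{and}\qquad O\,\Lambda\cdot\Lambda'.$$
Here $O$ is a product of boundedly many disjoint swaps, avoiding the qubits of $\Lambda$ and $\Lambda'$.

*Step 3: reducing to two-local terms.* We handle each term with $O(1)$ trades, each costing $O(1)$ qubits and levels.

(i) For $O\,\Lambda\cdot\Lambda'$, polarization reduces to the case $\Lambda=\Lambda'$. By (5.2), it is traded for two-local terms and $PO$. The latter is a combination of products of disjoint swaps.

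(ii) Write a product of $p\ge3$ disjoint swaps as $SS'O$, with $S,S'$ single swaps. Add a register $\mathbb C^2$, and take $V$ proportional to $X\otimes(S+S')$ and $D=|1\rangle\langle1|\otimes(1\pm O/2)$. The resulting term is a positive multiple of
$$-(1\mp O/2)(1+SS').$$
Encode the new register in one cell. Real symmetric $2\times2$ matrices are represented there by two-local terms. Thus $SS'O$ is traded for products of at most $p-1$ disjoint swaps. Repeat until $p=2$.

(iii) For four distinct qubits, take $\Lambda=\sigma_i\pm\sigma_k$ and $\Lambda'=\sigma_j+\sigma_l$. Since $\{\sigma_i\cdot\sigma_j,\sigma_i\cdot\sigma_l\}=2\sigma_j\cdot\sigma_l$, we have, modulo two-local terms,
$$-(\Lambda\cdot\Lambda')^2\equiv\mp2\big[(\sigma_i\cdot\sigma_j)(\sigma_k\cdot\sigma_l)+(\sigma_i\cdot\sigma_l)(\sigma_k\cdot\sigma_j)\big].$$
The three sums of two pairings span all three pairings, and both signs occur. Hence any real multiple of a product of two disjoint swaps is, modulo two-local terms, a nonnegative combination of terms $-(\Lambda\cdot\Lambda')^2$. A scalar mediator replaces each of these by $X\otimes\Lambda\cdot\Lambda'$ and $|1\rangle\langle1|$.

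Encode this last register in a new cell with Pauli vectors $\tau_1,\dots,\tau_4$. Choose its basis so that $\tau_1\cdot\tau_2=2X-1$ on singlets. Take
$$D=(\tau_1+\dots+\tau_4)^2,\qquad V=t\,\tau_1\cdot\Lambda+\tau_2\cdot\Lambda'.$$
The operator $V$ sends singlets of the cell to spin one, where $D=8$. The compression of $\tau_x^a\tau_y^b$ to singlets is $\delta_{ab}\,\tau_x\cdot\tau_y/3$. So Lemma 5.1 produces
$$-\tfrac18\Big(t^2\Lambda\cdot\Lambda+\Lambda'\cdot\Lambda'+\tfrac{2t}3(2X-1)\Lambda\cdot\Lambda'\Big).$$
This gives any real multiple of $X\otimes\Lambda\cdot\Lambda'$, using only two-local terms.

Summing the costs over all $O(n^{2/3})$ terms proves the proposition. ∎

### 5.3 Proof of Theorem 1.2

We may assume $\varepsilon$ is small. Take $\delta=\varepsilon/3$. Given a large even $N$, choose an even $n=N-O(N^{2/3})$ for which the reduction uses at most $N$ qubits. Hold any unused qubits in singlet pairs, using Lemma 5.1 with $V=0$. This loses a further $O(N^{2/3})$ levels.

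Put $d=\lfloor(3/8-\varepsilon)N\rfloor$. If every two-local problem on $\mathcal S_N$ were $d$-exact, Proposition 5.2 would make $R$ exact at level
$$d+O(N^{2/3})\le(3/8-2\delta)n.$$
This contradicts Proposition 4.2. Hence there is a graph $G_0$ with real weights such that
$$\nu_d^{N/2}(H_{G_0})>\lambda_{\max}\big(\rho_{N/2}(H_{G_0})\big).$$

Add the same large constant $t$ to every weight, including the zero weights. This adds $tH_{K_N}$, which is scalar on each irrep, so the gap above is unchanged. The scalar $2k(N+1-k)$ is strictly increasing for $k\le N/2$. For large $t$, all weights are therefore positive and the global maximum is attained in the singlet irrep.

Finally, $\nu_d\ge\nu_d^{N/2}$, and lowering $d$ can only increase either bound. ∎
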